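\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\bfs}{{\bf S}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\pf}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}
\newcommand{\fin}{\hfill$\diamond$\medskip}

\begin{document}

\begin{center}
{\large\bf ON THE HOMOTOPY OF FINITE CW-COMPLEXES WITH ARBITRARY FUNDAMENTAL GROUP}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\noindent{\bf Abstract:} Let $X$ be a finite connected CW-complex of dimension $q$ whose higher homotopy groups are finitely generated. We prove that $\pi_1(X)$ has rational cohomological dimension at most $q$ and that all its torsion-free subgroups have cohomological dimension at most $q$. If $X$ is not aspherical the bound drops to $q-2$, apart from one explicit exception which does occur. No hypothesis on $\pi_1(X)$ is made. This extends theorems of Damian on polycyclic groups and of Su and Wu on virtual Poincar\'e duality groups. The main step shows that a torsion-free group of type $\FP_\infty$ and of finite Gorenstein cohomological dimension has finite cohomological dimension.

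\section{Introduction}

Throughout the paper $X$ is a finite connected CW-complex of dimension $q$. Following Damian \cite{Da}, we say that \emph{the homotopy of $X$ is finitely generated} when $\pi_i(X)$ is a finitely generated Abelian group for every $i\geq2$. Serre \cite{Se} proved that this holds if $X$ is simply connected. It also holds, trivially, if $X$ is aspherical. It fails for $\bfs^1\vee\bfs^2$.

Damian found that the fundamental group alone can force it to fail.

\begin{theo}[\cite{Da}]\label{damian}
Let $\pi_1(X)$ be polycyclic of Hirsch number $h$, and let the homotopy of $X$ be finitely generated. Then $h\leq q$, and $h\leq q-2$ if $X$ is not aspherical.
\end{theo}

Su and Wu \cite[Theorem C]{SW} proved the same statement for virtual Poincar\'e duality groups of dimension $h$. In both results the group is known in advance to have finite virtual cohomological dimension. Our aim is to remove every hypothesis on the group. The difficulty is to prove that its dimension is finite at all.

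\subsection{Statement of the results}

We write $\cd_R$ for cohomological dimension over a commutative ring $R$, and $\cd=\cd_{\Z}$. The Hirsch number is replaced by the following invariant.

\medskip
\noindent{\bf Definition.} For a group $G$, let $\delta(G)\in\{0,1,\dots,\infty\}$ be the supremum of $\cd_{\Q}G$ and of the numbers $\cd\Gamma$, where $\Gamma$ runs over the torsion-free subgroups of $G$.
\medskip

If $G$ is virtually torsion-free, $\delta(G)$ is its virtual cohomological dimension, finite or not \cite[VIII.3]{Br}. If $G$ is polycyclic, $\delta(G)$ is its Hirsch number.

\begin{theo}\label{main}
Let $X$ be a finite connected CW-complex of dimension $q$, and let $G=\pi_1(X)$.

a) If $q<\delta(G)\leq\infty$, the homotopy of $X$ is not finitely generated.

b) If $\delta(G)\in\{q-1,q\}$ and the homotopy of $X$ is finitely generated, then $G$ is torsion-free and $\pi_i(X)$ is finite for all $i\geq2$. Moreover, either $X$ is aspherical or $\cd_{\F_p}G\leq q-3$ for some prime $p$.
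\end{theo}

These conditions are exactly the right ones, group by group:

\begin{theo}\label{sharp}
Let $G$ have a finite $K(G,1)$ and let $q\geq3$. There is a finite non-aspherical complex of dimension $q$, with fundamental group $G$ and finitely generated homotopy, if and only if

i) $\cd G\leq q-2$, or

ii) $\cd G\leq q$ and $\cd_{\F_p}G\leq q-3$ for some prime $p$.

\noindent There are groups which satisfy ii) with $\cd G=q=9$.
\end{theo}

Recall that $G$ is of type $\FP_\infty$ over $R$ if the trivial module $R$ has a resolution by finitely generated projective $RG$-modules. It is of type $\FP$ if moreover $\cd_RG<\infty$. When no ring is named, $R=\Z$.

\begin{coro}\label{which}
A virtually torsion-free group is the fundamental group of a finite complex with finitely generated homotopy if and only if it is finitely presented and virtually of type $\FP$.
\end{coro}

For manifolds we obtain:

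\begin{theo}\label{manifold}
Let $M^n$ be a closed connected manifold with finitely generated homotopy and virtually torsion-free fundamental group. Then $\pi_1(M)$ is virtually a Poincar\'e duality group. Its dimension is at most $n-2$ unless $M$ is aspherical.
\end{theo}

The source of these results is a statement about groups. We write $\pd$ for projective dimension.

\begin{theo}\label{algebra}
Let $R$ be a commutative ring and $G$ a group of type $\FP_\infty$ over $R$. Suppose that there is an exact sequence of $RG$-modules
$$0\to R\to A\to\bar A\to0$$
with $\bar A$ projective over $R$ and $\pd_{RG}A\leq d<\infty$. Let $\Gamma\leq G$, and let $M$ be an $R\Gamma$-module which is projective over every finite subgroup of $\Gamma$. Then $\pd_{R\Gamma}M\leq d$.

In particular, $\cd_R\Gamma\leq d$ if the orders of the finite subgroups of $\Gamma$ are invertible in $R$.
\end{theo}

\subsection{Comments on the results}

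\noindent{\bf Remarks.} 1. A Poincar\'e duality group has the same cohomological dimension over $\Z$ and over every $\F_p$. For such groups the last alternative of \ref{main}\,b) cannot occur, so \ref{main} contains \ref{damian} and \cite[Theorem C]{SW}. By \ref{sharp}, the literal extension of \ref{damian} to all groups is false.

\medskip
\noindent 2. For a subgroup $\Gamma$ already known to have finite cohomological dimension, bounds such as $\cd\Gamma\leq q$ come from classical homological algebra; see Petrosyan \cite{Pe}. Stark \cite{St2} showed that $G$ is of type $\FP_\infty$ when the homotopy of $X$ is finitely generated. Su and Wu also exclude some groups of infinite dimension, such as Thompson's group $F$, by means of $H^*(G;\Z G)$. The new point in \ref{main} is that $\delta(G)=\infty$ is never possible. Likewise, Stark \cite{St1} characterized virtual Poincar\'e duality groups by manifolds as in \ref{manifold}, but under the assumption of finite virtual cohomological dimension.

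\medskip
\noindent 3. For $R=\Z$, a module $A$ as in \ref{algebra} exists exactly when $G$ has finite Gorenstein cohomological dimension \cite[Theorem 2.7]{BDT}. It is conjectured that a torsion-free group with this property has finite cohomological dimension \cite{Ta,BDT}. This is known for large hierarchically defined classes of groups; see \cite{ET} for recent work. Theorem \ref{algebra} proves it for all groups of type $\FP_\infty$.

\medskip
\noindent 4. The cover of $X$ need not be the universal one. By \ref{cover} below, $\delta(G)\leq q$ whenever $G$ acts freely and cocompactly on a connected $q$-dimensional CW-complex with finitely generated homology, for instance on $\bfs^n\times\R^{q-n}$ with $n\geq1$. Similarly, let $\Pi$ be of type $\FP$ and let $N$ be a normal subgroup with $H_*(N;\Z)$ finitely generated. Then $\delta(\Pi/N)\leq\cd\Pi$, as one sees by applying \ref{cover} to the $N$-coinvariants of a finite resolution.

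\medskip
\noindent 5. Two questions are left open. Theorem \ref{main} holds for all groups, but we do not extend the characterization \ref{which} to groups which are not virtually torsion-free. In particular, we do not prove that $G$ has a finite-dimensional classifying space for proper actions. Nor do we know whether \ref{algebra} holds without a finiteness hypothesis on $G$.

\subsection{Idea of the proof}

Suppose that the homotopy of $X$ is finitely generated. The cochains of the universal cover then provide a module $A$ as in \ref{algebra}, with $d=q$. From $A$ we build arbitrarily long complexes of projective modules whose differentials involve only one fixed finite set $S\subset G$. A complex of length $m$ of this kind is carried by the simplices spanned by paths of length $m$ in the Cayley graph of $(G,S)$. These simplices form an $m$-dimensional complex $T_m$. We show that for large $m$ it maps equivariantly to a complex of dimension $m-1$ with finite stabilizers. This forces a syzygy to be projective.

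To construct the map, we send $T_m$ to the unit sphere of $\ell^2(G)$. The image lies within $O(1/\sqrt m)$ of a set which has only $e^{O(m)}$ points in each ball of radius $1/2$. We place a truncated Riesz potential at each of these points. The gradient flow of their sum shrinks the $m$-volume of the image to zero, and the image can then be pushed off the top dimension.

The closest precedent is the sparse-chain vanishing theorem in OpenAI's proof of the Bass conjecture \cite{OA}. It says that, in high degree, invariant complex-valued cocycles vanish on cycles whose simplices are connected subsets of a graph of bounded degree. We owe to that paper the idea of using such simplices, of counting them, and of taking coordinates along their edges. Its proof averages Papasoglu's separating sets \cite{Pa} over a probability space, so its conclusion is in characteristic zero. We need arbitrary modules over $\Z G$ and $\F_pG$, and therefore construct an actual equivariant map by a different method.

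Several classical devices also enter. The map to the sphere is modelled on Besson, Courtois and Gallot \cite{BCG}. The sign of the partial Laplacians of a Riesz kernel is familiar from $p$-plurisubharmonic functions \cite{HL}. The final push is a variant of the Federer--Fleming projection \cite{FF}. Coresolutions by tensor powers were used by Cornick and Kropholler \cite{CK}.

\medskip
Section 2 derives the topological results from \ref{algebra}. Section 3 states the theorem \ref{compress} on the complexes $T_m$ and deduces \ref{algebra} from it. Section 4 proves \ref{compress}.

\medskip
\noindent{\bf Conventions.} Tensor products are over $R$ and carry the diagonal action. We write $W_0$ for a module $W$ with its action made trivial, and we call the modules $RG\otimes W_0$ \emph{induced}. We use the isomorphisms \cite[III.5]{Br}
$$RG\otimes W\cong RG\otimes W_0,\qquad R[G/F]\otimes W\cong RG\otimes_{RF}W.$$
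In particular, the tensor product of a projective $RG$-module and an $R$-projective $RG$-module is projective.

\section{Covers with finitely generated homology}

We will apply the following statement to the chain complex of the universal cover.

\begin{theo}\label{cover}
Let $R$ be a principal ideal domain and $C=(C_q\to\dots\to C_0)$ a complex of finitely generated projective $RG$-modules. Suppose that $H_0(C)$ is the trivial module $R$ and that $H_*(C)$ is finitely generated over $R$. Then $G$ is of type $\FP_\infty$ over $R$. If the finite subgroups of $\Gamma\leq G$ have orders invertible in $R$, then
$$\cd_R\Gamma+j\leq q$$
for every $j$ such that $H_j(C)$ has positive rank.
\end{theo}

Over $R$, the complex $C$ is homotopy equivalent to a finite complex $V$ of finitely generated free modules. We may take $V$ to be a direct sum of complexes $R\to R$ with non-zero differential and of copies of $R$, the number of copies in degree $j$ being the rank of $H_j(C)$. Write $C^\vee=\Hom_R(C,R)$.

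\begin{lem}\label{kunneth}
Let $\Gamma\leq G$ be any subgroup, $P\to R$ a projective resolution over $R\Gamma$, and $N$ an induced $R\Gamma$-module. Then $\Hom_\Gamma(C,N)$ is quasi-isomorphic to $V^\vee\otimes\Hom_\Gamma(P,N)$. Consequently, if $H_j(C)$ has positive rank, then $H^i(\Gamma;N)=0$ for $i>q-j$.
\end{lem}

\pf{Proof}
The map $P\otimes C\to C$ is a homotopy equivalence over $R\Gamma$. Hence
$$\Hom_\Gamma(C,N)\simeq\Hom_\Gamma(P,\Hom_R(C,N)).$$
The natural $\Gamma$-map $C^\vee\otimes N\to\Hom_R(C,N)$ is a quasi-isomorphism, because it becomes an isomorphism when $C$ is replaced by $V$. Since $N$ is induced, $C^\vee\otimes N\cong(C^\vee)_0\otimes N\simeq V^\vee\otimes N$, with trivial action on $V^\vee$. This gives the first assertion. If $H_j(C)$ has positive rank, it follows that $H^i(\Gamma;N)$ is a direct summand of $H^{i+j}(\Hom_\Gamma(C,N))$, which vanishes for $i+j>q$.
\fin

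\pf{Proof of \ref{algebra} $\Longrightarrow$ \ref{cover}}
We first show by induction that the module $R$ is of type $\FP_n$ for all $n$. This is clear for $n=0$. Suppose that $R$ has a free resolution $P$ which is finitely generated in degrees $\leq n$. Let $W$ be an $RG$-module which is finitely generated over $R$. Then $P\otimes W$ is a resolution of $W$. Its terms in degrees $\leq n$ are finite sums of copies of $RG\otimes W_0$, hence of type $\FP_\infty$. So $W$ is of type $\FP_n$. This applies to each $H_j(C)$. Now use the exact sequences of cycles and boundaries
$$0\to B_j\to Z_j\to H_j(C)\to0,\qquad 0\to Z_j\to C_j\to B_{j-1}\to0,$$
starting from $B_q=0$. They show successively that all the $B_j$ are of type $\FP_n$. Therefore $R=C_0/B_0$ is of type $\FP_{n+1}$.

Next we construct $A$. The complex $C^\vee$ lies in homological degrees $-q,\dots,0$, and $H_0(C^\vee)=R$. Choose a quasi-isomorphism $Q\to C^\vee$, where $Q$ is a complex of free $RG$-modules which is bounded below. Put $A=\operatorname{coker}(Q_1\to Q_0)$. There is an exact sequence
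$$0\to R\to A\to\bar A\to0,\qquad \bar A=\partial Q_0\subset Q_{-1},$$
and $\bar A$ is free over the principal ideal domain $R$.

Let $N$ be any $RG$-module. As $Q_{\geq0}$ is a free resolution of $A$, we have for $i\geq1$
$$\Ext^i_{RG}(A,N)=H^i(\Hom_G(Q,N))=H^i\big(\Hom_G(P,\Hom_R(Q,N))\big).$$
Over $R$, the complex $Q$ is homotopy equivalent to $V^\vee$. Hence the evaluation map $C\otimes N\to\Hom_R(Q,N)$, which is a $G$-map, is a quasi-isomorphism. So
$$\Ext^i_{RG}(A,N)=H^i(\Hom_G(P,C\otimes N)).$$
Each $C_j\otimes N$ is a direct summand of an induced module. By \ref{kunneth}, applied with $H_0(C)=R$, it has no cohomology above degree $q$. It sits in cohomological degree $-j\leq0$, and there are finitely many $j$. Thus the group above vanishes for $i>q$, that is, $\pd_{RG}A\leq q$.

By \ref{algebra}, the number $c=\cd_R\Gamma$ is finite. The functor $H^c(\Gamma;-)$ is then right exact and non-zero, so it is non-zero on some free module. Lemma \ref{kunneth} gives $c\leq q-j$.
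\fin

\pf{Proof of \ref{cover} $\Longrightarrow$ \ref{main}}
We use Serre's theorem \cite{Se} in the following form. The homotopy groups of a simply connected space are all finitely generated (resp.\ all finite) if and only if its reduced homology groups are.

Suppose that the homotopy of $X$ is finitely generated, and let $Y$ be the universal cover. Then $H_*(Y;\Z)$ is finitely generated, so \ref{cover} applies to the cellular chains of $Y$ with coefficients in $\Z$, $\Q$ or $\F_p$. Take first $R=\Q$ and $\Gamma=G$, and then $R=\Z$ and $\Gamma$ torsion-free. We obtain
$$\delta(G)+j\leq q\qquad\text{whenever }H_j(Y;\Q)\neq0.$$
For $j=0$ this proves a).

Now suppose that $\delta(G)\geq q-1$. Then $H_j(Y;\Q)=0$ for $j\geq2$, and $H_1(Y)=0$ as well. So the reduced homology groups and the homotopy groups of $Y$ are finite, and $\chi(Y)=1$.

Assume that $G$ has a subgroup $F$ of prime order $p$. The chains of $Y$ modulo $p$ form a bounded complex of free modules over the Artinian local ring $\F_pF$, with finite-dimensional homology. Such a complex is homotopy equivalent to a bounded complex of finitely generated free modules. Hence $p$ divides $\chi(Y)=1$, which is absurd. So $G$ is torsion-free.

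Finally, if $X$ is not aspherical, then $H_j(Y;\Z)$ has $p$-torsion for some prime $p$ and some $j\geq2$. Then $H_{j+1}(Y;\F_p)\neq0$, and \ref{cover} with $R=\F_p$ gives $\cd_{\F_p}G\leq q-3$.
\fin

\pf{Proof of \ref{sharp}}
Here $G$ is torsion-free and $\delta(G)=\cd G$, so the conditions are necessary by \ref{main}.

Conversely, let $B$ be a finite $K(G,1)$. Put $X'=B\times\bfs^2$ in case i), and $X'=B\times(\bfs^2\cup_pe^3)$ in case ii). The complex $X'$ is finite and not aspherical, and its homotopy is finitely generated. For a $\Z G$-module $N$, the group $H^i(X';N)$ is, in the two cases,
$$H^i(G;N)\oplus H^{i-2}(G;N),\qquad H^i(G;N)\oplus\Ext^{i-2}_{\Z G}(\F_p,N).$$
Since $\pd_{\Z G}\F_pG=1$, we have $\pd_{\Z G}\F_p\leq\cd_{\F_p}G+1$. So in both cases $H^i(X';N)=0$ for all $i>q$ and all $N$. By Wall \cite{Wa}, a finite complex with this property, where $q\geq3$, is homotopy equivalent to a finite complex of dimension at most $q$. Taking the wedge with a $q$-disc makes the dimension equal to $q$.

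For the last assertion, consider the right-angled Coxeter group of a flag triangulation of the real projective plane. A torsion-free subgroup $G_0$ of finite index has a finite $K(G_0,1)$ and satisfies
$$\cd G_0=\cd_{\F_2}G_0=3,\qquad\cd_{\F_3}G_0=2;$$
see \cite{BM,Dr}. Over a field, cohomological dimension is additive for products of groups of type $\FP$. Hence $G=G_0\times G_0\times G_0$ has $\cd G=9$ and $\cd_{\F_3}G=6$.
\fin

\pf{Proof of \ref{which}}
The fundamental group of such a complex is finitely presented. By \ref{cover}, it is of type $\FP_\infty$ and its torsion-free subgroups have finite cohomological dimension. So the condition is necessary.

Conversely, let $G$ be finitely presented, with a normal subgroup $\Gamma$ of finite index and of type $\FP$. Then there is a $K(G,1)$ with finite skeleta, and $G$ acts with finite stabilizers on a finite-dimensional contractible complex $E$ \cite[Chapter VIII]{Br}. Embed $G/\Gamma$ in some $SU(n)$. The group $G$ acts freely on $E\times SU(n)$. The quotient $X'$ is finite-dimensional, and up to homotopy it fibres over $K(G,1)$ with fibre $SU(n)$. So it has finite type and is finitely dominated \cite{Wa}. Since $\chi(\bfs^3)=0$, the product $X'\times\bfs^3$ has the homotopy type of a finite complex \cite{Ge}. Its fundamental group is $G$ and its homotopy is finitely generated.
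\fin

\pf{Proof of \ref{cover} $\Longrightarrow$ \ref{manifold}}
After passing to a finite cover, we may suppose that $M$ is orientable and that $G=\pi_1(M)$ is torsion-free. As $M$ has the homotopy type of a finite complex, $G$ is of type $\FP$ by \ref{cover}. Let $P\to\Z$ be a finite resolution by finitely generated projective modules, and put $P^*=\Hom_G(P,\Z G)$. By \ref{kunneth} and Poincar\'e duality,
\begin{equation}\label{pd}
H^i(V^\vee\otimes P^*)\cong H_{n-i}(\widetilde M;\Z),
\end{equation}
and the same holds with coefficients in any prime field $k$. In particular $H^*(P^*)$, being a direct summand, is finitely generated. Comparing total dimensions over $k$ shows that $H^*(P^*\otimes k)$ is one-dimensional for every $k$. Hence $H^*(G;\Z G)$ is infinite cyclic and concentrated in one degree $d$, so $G$ is a Poincar\'e duality group of dimension $d$ \cite[VIII.10]{Br}.

Now (\ref{pd}) reads $H^{n-d-j}(\widetilde M;\Z)\cong H_j(\widetilde M;\Z)$. Thus $H_{n-d}(\widetilde M;\Z)=\Z$, which implies $n-d=0$ or $n-d\geq2$. If $n=d$, then $\widetilde M$ is acyclic and $M$ is aspherical.
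\fin

\section{Path complexes and finiteness properties of groups}

\subsection{Path complexes}

Let $S$ be a finite symmetric generating set of $G$ which contains $1$.

\medskip
\noindent{\bf Definition.} An \emph{$m$-path} is a sequence $(g_0,\dots,g_m)$ in $G$ with $g_{i-1}^{-1}g_i\in S$ for all $i$. The \emph{path complex} $T_m$ is the simplicial complex with vertex set $G$ whose simplices are the non-empty subsets of the sets $\{g_0,\dots,g_m\}$, for all $m$-paths.
\medskip

The complex $T_m$ has dimension at most $m$, and $G$ acts on it with finitely many orbits of simplices. As $1\in S$, every shorter path also spans a simplex of $T_m$.

For a free $G$-set $I$, let $\Delta(I)$ be the simplicial complex whose simplices are the chains $\sigma_0\subsetneq\dots\subsetneq\sigma_j$ of non-empty finite subsets of $I$. The vertices of each simplex are ordered in a $G$-invariant way. The stabilizer of a simplex is finite and fixes it pointwise.

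\begin{theo}\label{compress}
If $m$ is large enough, there are a free $G$-set $I$ and a continuous $G$-map from $T_m$ to the $(m-1)$-skeleton $Z$ of $\Delta(I)$.
\end{theo}

The proof is given in Section 4. Here is the form in which we use it. Let $C(Z)$ denote the simplicial chains of $Z$ with coefficients in $R$.

\begin{lem}\label{factor}
Let $m$ and $Z$ be as in \ref{compress}. Let $L=(L_m\to\dots\to L_0)$ be a complex of $RG$-modules. Suppose that $L_j=\bigoplus_{g\in G}gL_j^0$ for $R$-projective $R$-submodules $L_j^0$, and that
$$\partial L_j^0\subset\sum_{s\in S}sL_{j-1}^0.$$
Then every chain map $\varepsilon:L\to N$ to an $RG$-module placed in degree $0$ factors as a chain map $L\to C(Z)\otimes N$ followed by the augmentation.
\end{lem}

\pf{Proof}
Let $B$ be the homogeneous bar resolution, with $B_j=R[G^{j+1}]$. The formula
$$c\big((g_0,\dots,g_j)\otimes x\big)=(1,g_0,\dots,g_j)\otimes x$$
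gives the usual $R$-linear contraction of $B\otimes N$ onto $N$. Define a chain map $\psi:L\to B\otimes N$ over $\varepsilon$ by
$$\psi(x)=(1)\otimes\varepsilon(x)\quad(x\in L_0^0),\qquad\psi(x)=c\,\psi(\partial x)\quad(x\in L_j^0,\ j\geq1),$$
extending equivariantly in each degree.

By induction, $\psi(L_j^0)$ involves only $j$-paths starting at $1$. Indeed, for $x\in L_j^0$ the element $\psi(\partial x)$ involves only $(j-1)$-paths starting at a point of $S$. So $\psi$ takes values in $B'\otimes N$, where $B'\subset B$ is the subcomplex generated by the tuples which span a simplex of $T_m$.

Such a tuple is an affine singular simplex of $T_m$. Composing with the map of \ref{compress}, we obtain a chain map $L\to\operatorname{Sing}(Z)\otimes N$ over $\varepsilon$. The inclusion $C(Z)\otimes N\to\operatorname{Sing}(Z)\otimes N$ is an equivariant quasi-isomorphism, and $L$ is a bounded complex of projective modules. Hence our map lifts to $C(Z)\otimes N$ up to homotopy. The lift still lies over $\varepsilon$, because homotopic chain maps $L\to N$ are equal.
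\fin

\subsection{Proof of \ref{compress} $\Longrightarrow$ \ref{algebra}}

We may suppose that $R\neq0$, so that $G$ is finitely generated. Choose an exact sequence
$$0\to K\to P_{d-1}\to\dots\to P_0\to R\to0$$
with the $P_i$ free and $K$ finitely generated; if $d=0$, take $K=R$. This sequence splits over $R$, and $K$ is $R$-projective. The modules $A$ and $M$ are $R$-projective too. Tensoring the sequence with $A$ shows that $K\otimes A$ is a projective $RG$-module. Tensoring it with $M$ shows that it suffices to prove that $K\otimes M$ is a projective $R\Gamma$-module.

\medskip
\noindent\emph{An exact complex.} Consider the $R$-split exact sequence
$$0\to K\xrightarrow{\ \eta\ }K\otimes A\xrightarrow{\ \zeta\ }K\otimes\bar A\to0.$$
Tensor it with the powers of $\bar A$ and splice the results. For each $m$ this gives an $R$-split exact sequence
\begin{equation}\label{exact}
0\to K\xrightarrow{\ \eta\ }E_m\to\dots\to E_0\to N\to0,
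\end{equation}
where $E_j=K\otimes A\otimes\bar A^{\otimes(m-j)}$ is projective and $N=K\otimes\bar A^{\otimes(m+1)}$.

\medskip
\noindent\emph{A complex with short steps.} The module $K\otimes A$ is a direct summand of a free module. Since $K$ is finitely generated, $\eta$ factors as
$$K\xrightarrow{\ \iota\ }F\xrightarrow{\ \rho\ }K\otimes A$$
with $F$ finitely generated and free. Put
$$\pi=\zeta\rho:F\to K\otimes\bar A,\qquad\beta=(\iota\otimes1)\pi:F\to F\otimes\bar A.$$
Then $\pi\iota=0$, and hence $\beta\iota=0$ and $(\beta\otimes1)\beta=0$.

Let $F^0$ be the $R$-span of a basis of $F$. It is finitely generated, so we can choose a finite symmetric generating set $S\ni1$ of $G$ such that
$$\beta(F^0)\subset\sum_{s\in S}sF^0\otimes\bar A.$$
The set $S$ does not depend on $m$. Now fix $m$ and $Z$ as in \ref{compress} for this $S$, and put
$$L_j=F\otimes\bar A^{\otimes(m-j)},\qquad\partial=\beta\otimes1,\qquad\varepsilon=\pi\otimes1:L_0\to N.$$
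This is a complex with $\varepsilon\partial=0$. It satisfies the hypothesis of \ref{factor} with $L_j^0=F^0\otimes\bar A^{\otimes(m-j)}$. The maps $\alpha_j=\rho\otimes1:L_j\to E_j$ form a chain map over $N$, and we have
\begin{equation}\label{top}
\partial\iota=0,\qquad\alpha_m\iota=\eta.
\end{equation}

\medskip
\noindent\emph{Comparison.} Restrict everything to $\Gamma$ and tensor with $M$, keeping the same names for the maps. By (\ref{exact}), the complex $E\otimes M$ extends to a projective resolution $\widehat E$ of $N\otimes M$. Its differential in degree $m+1$ is a composite
$$\widehat E_{m+1}\xrightarrow{\ e\ }K\otimes M\xrightarrow{\ \eta\ }E_m\otimes M.$$

Each $C_j(Z)$ is a direct sum of modules $R[\Gamma/H]$ with $H$ finite. By the hypothesis on $M$, it follows that $C(Z)\otimes N\otimes M$ is a complex of projective $R\Gamma$-modules. Its augmentation therefore lifts to $\widehat E$. Together with \ref{factor}, this gives a chain map over $\varepsilon$
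$$\alpha':L\otimes M\to C(Z)\otimes N\otimes M\to\widehat E.$$
Since $\dim Z<m$, we have $\alpha'_m=0$.

The two lifts $\alpha$ and $\alpha'$ of $\varepsilon$ are homotopic. So there are $R\Gamma$-maps $u_j:L_j\otimes M\to\widehat E_{j+1}$ with
$$\alpha_m=\eta e\,u_m+u_{m-1}\partial.$$
Composing with $\iota$ and using (\ref{top}), we find $\eta=\eta e\,u_m\iota$. As $\eta$ is injective, $e\,u_m\iota$ is the identity of $K\otimes M$. Thus $K\otimes M$ is a direct summand of $\widehat E_{m+1}$, and it is projective.

The last assertion of \ref{algebra} is the case $M=R$.
\fin

\section{Compression of path complexes}

It remains to prove \ref{compress}. We write $d$ for the left-invariant word metric of $(G,S)$, and $x_+=\max(x,0)$. Fix the constants
$$D=\max(|S|,2),\qquad b=4D^2,\qquad r=\frac b{\sqrt m},\qquad\nu=D^{22m}.$$
A ball of radius $n$ in $G$ has at most $D^n$ elements. The group $G$ acts on the real Hilbert space $\ell^2(G)$ by left translations.

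\subsection{A map to the Hilbert sphere}

\begin{lem}\label{net}
There are a $G$-map $f:T_m\to\ell^2(G)$, smooth on each closed simplex, a free $G$-set $I$ and an equivariant family $(a_i)_{i\in I}$ in $\ell^2(G)$ such that:

i) every point of $f(T_m)$ is within distance $r$ of some $a_i$;

ii) every closed ball of radius $1/2$ contains $a_i$ for at most $\nu$ indices $i$.
\end{lem}

\pf{Proof}
For an $m$-path $\gamma=(g_0,\dots,g_m)$ and $s\in[0,2]^m$, define functions of $v\in G$ by
$$\psi_{\gamma,s}(v)=d(g_0,v)+\sum_{l=1}^ms_l\big(d(g_l,v)-d(g_{l-1},v)\big),\qquad u_{\gamma,s}=b^{-\psi_{\gamma,s}}.$$
The differences in this sum are at most $1$ in absolute value, so $|\psi_{\gamma,s}(v)-d(g_0,v)|\leq2m$. In particular $u_{\gamma,s}\in\ell^2(G)$, and $\|u_{\gamma,s}\|\geq u_{\gamma,s}(g_0)\geq b^{-2m}$. The unit vector $a_{\gamma,s}=u_{\gamma,s}/\|u_{\gamma,s}\|$ therefore satisfies
\begin{equation}\label{decay}
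0<a_{\gamma,s}(v)\leq b^{\,4m-d(g_0,v)}.
\end{equation}
It depends smoothly on $s$ and equivariantly on $\gamma$.

A point $y\in T_m$ can be written $y=\sum_lt_lg_l$ in barycentric coordinates along some $m$-path $\gamma$. Put $s_l=t_l+\dots+t_m$, so that $1\geq s_1\geq\dots\geq s_m\geq0$. Then
$$\psi_{\gamma,s}(v)=\sum_lt_l\,d(g_l,v),$$
which depends only on $y$. We define $f(y)=a_{\gamma,s}$.

Let $\Sigma$ be the set of vectors $(n+e)/m$, where $m\geq n_1\geq\dots\geq n_m\geq0$ are integers and $e\in\{0,1\}^m$. Then $\Sigma\subset[0,2]^m$ and $|\Sigma|\leq\binom{2m}m2^m\leq8^m$. Let $I$ be the free $G$-set of pairs $(\gamma,s)$ with $s\in\Sigma$, and let $(a_i)$ be the corresponding family of vectors $a_{\gamma,s}$.

\smallskip
i) Take $y$, $\gamma$, $s$ as above. Round each $s_l$ independently at random to one of the values $\lfloor ms_l\rfloor/m$ and $(\lfloor ms_l\rfloor+1)/m$, in such a way that its mean is $s_l$. This produces a random $s'\in\Sigma$. For fixed $v$, the difference $\xi(v)=\psi_{\gamma,s'}(v)-\psi_{\gamma,s}(v)$ is a sum of $m$ independent centred variables. Each is bounded by $1/m$ and has variance at most $1/(4m^2)$. Hence
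$$|\xi(v)|\leq1,\qquad{\bf E}\,\xi(v)^2\leq\frac1{4m}.$$
Since $|b^{-\xi}-1|\leq b|\xi|$ for $|\xi|\leq1$, summation over $v$ gives
$${\bf E}\,\|u_{\gamma,s'}-u_{\gamma,s}\|^2\leq\frac{b^2}{4m}\,\|u_{\gamma,s}\|^2.$$
So for some $s'\in\Sigma$ we have
$$\|a_{\gamma,s'}-a_{\gamma,s}\|\leq\frac{2\,\|u_{\gamma,s'}-u_{\gamma,s}\|}{\|u_{\gamma,s}\|}\leq r.$$

ii) Suppose that $a_i$ and $a_{i'}$ lie in one ball of radius $1/2$, and that their paths start at $g$ and $g'$. As they are unit vectors, $\langle a_i,a_{i'}\rangle\geq1/2$. On the other hand,
$$d(g,v)+d(g',v)\geq\tfrac12d(g,g')+\tfrac12d(g,v),\qquad\sum_vb^{-d(g,v)/2}\leq\sum_{n\geq0}D^n(2D)^{-n}=2.$$
By (\ref{decay}) it follows that $\langle a_i,a_{i'}\rangle\leq2\,b^{\,8m-d(g,g')/2}$. Since $b\geq4$, we obtain $d(g,g')\leq16m+2\leq18m$. Given $i$, there are thus at most $D^{18m}\cdot D^m\cdot8^m\leq\nu$ possibilities for $i'$.
\fin

\subsection{A flow which contracts volume}

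From now on we suppose that
\begin{equation}\label{large}
m\geq32\,b^2\,(2D^{110}+1).
\end{equation}

\begin{lem}\label{flow}
There are an equivariant $C^1$ flow $\Phi_t$ on $\ell^2(G)$ and a set $W\supset f(T_m)$ such that:

i) every point of $W$ is within distance $1/4$ of some $a_i$;

ii) for $t\geq0$ we have $\Phi_t(W)\subset W$, and at each point of $W$ the differential of $\Phi_t$ multiplies $m$-dimensional volumes by at most $e^{-t}$.
\end{lem}

\pf{Proof}
Put $k=\lfloor m/4\rfloor$, so that $k\geq3$ and $k\geq m/5$. For $x\in\ell^2(G)$ define
$$z=16\,(r^2+\|x\|^2),\qquad w=\frac1z-1,\qquad h(x)=(w_+)^k.$$
The function $h$ is of class $C^2$, with bounded first and second derivatives. It vanishes for $\|x\|\geq1/4$, and its Hessian vanishes wherever $w\leq0$.

Suppose that $w>0$, and regard $\kappa=w^k$ as a function of $z$. Then
$$\kappa'=-kw^{k-1}z^{-2},\qquad\kappa''=k(k-1)w^{k-2}z^{-4}+2kw^{k-1}z^{-3}>0.$$
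Let $\Pi$ be an $m$-dimensional linear subspace and $x_\Pi$ the projection of $x$ to $\Pi$. We have $16\|x_\Pi\|^2\leq z$ and $1/z=1+w$. The trace of the Hessian of $h$ on $\Pi$ therefore satisfies
\begin{align*}
\tr_\Pi\Hess h&=1024\,\kappa''\|x_\Pi\|^2+32\,m\kappa'\ \leq\ 16\,(4z\kappa''+2m\kappa')\\
&=16\,k\,w^{k-2}(1+w)^2\big(4(k-1)-(2m-4k-4)w\big)\\
&\leq64\,k(k-1)\,w^{k-2}(1+w)^2(1-w),
\end{align*}
where the last step uses $m\geq4k$. Now
$$w^{k-2}(1+w)^2(1-w)=w^{k-2}(1+w-w^3)-w^k\leq2^{k-1}-w^k,$$
because $1+w-w^3$ is at most $2$ for $w\geq0$ and is negative for $w\geq2$. So at the points where $h>0$,
\begin{equation}\label{trace}
\tr_\Pi\Hess h\leq64\,k(k-1)\,(2^{k-1}-h).
\end{equation}

Define the $G$-invariant function
$$U(x)=\sum_{i\in I}h(x-a_i).$$
By \ref{net}\,ii), at most $\nu$ terms are non-zero on any ball of radius $1/4$. Hence $U$ is of class $C^2$, with bounded first and second derivatives. Its gradient generates a complete equivariant $C^1$ flow $\Phi_t$. Put
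$$W=\{x\ :\ U(x)\geq2^k\nu\}.$$
Then i) is clear. Since $U$ does not decrease along the flow, $\Phi_t(W)\subset W$ for $t\geq0$. Summing (\ref{trace}), we find that on $W$, for every $\Pi$,
$$\tr_\Pi\Hess U\leq64\,k(k-1)\,(2^{k-1}\nu-U)\leq-1.$$
Tangent vectors transported by the flow satisfy $\dot\xi=(\Hess U)\,\xi$. If $\xi_1,\dots,\xi_m$ are independent and span $\Pi$, then
$$\frac d{dt}\log\|\xi_1\wedge\dots\wedge\xi_m\|=\tr_\Pi\Hess U.$$
This proves ii).

Finally, let $x\in f(T_m)$. By \ref{net}\,i), $\|x-a_i\|\leq r$ for some $i$. At the point $x-a_i$ we have $z\leq32b^2/m$, so $w\geq2D^{110}$ by (\ref{large}). Therefore $U(x)\geq2^kD^{110k}\geq2^k\nu$, and $x\in W$.
\fin

\subsection{Proof of \ref{compress}}

Put $\varphi_i(x)=(1/3-\|x-a_i\|)_+$. These functions are $1$-Lipschitz, and on any ball of radius $1/6$ all but at most $\nu$ of them vanish identically. Let $\lambda_1(x)\geq\lambda_2(x)\geq\cdots$ be their values in decreasing order, so that $\lambda_{\nu+1}=0$. Each $\lambda_j$ is $1$-Lipschitz and $G$-invariant. Define
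$$\tau=(\tau_1,\dots,\tau_\nu):\ell^2(G)\to\R^\nu,\qquad\tau_j=\lambda_j-\lambda_{j+1}.$$
By \ref{flow}\,i), we have $\sum_j\tau_j=\lambda_1\geq1/12$ on $W$.

Where $\tau_j(x)>0$, let $\sigma_j(x)\subset I$ be the set of the $j$ indices $i$ with the largest values $\varphi_i(x)$. On this open set $\sigma_j$ is well defined, locally constant and equivariant. At a given point $x$, the sets $\sigma_j(x)$ which are defined form a chain, that is, a simplex of $\Delta(I)$. We will give positive weight to at most $m$ of them.

For $J=\{j_0<\dots<j_m\}\subset\{1,\dots,\nu\}$, let $p_J:\R^\nu\to\R^m$ be the linear map $c\mapsto(c_{j_l}-c_{j_0})_{1\leq l\leq m}$. Consider the sets
$$\Omega_J(t)=p_J\,\tau\,\Phi_t\,f(T_m)\subset\R^m.$$
Since $\tau\Phi_tf$ is $G$-invariant, $\Omega_J(t)$ is the image of a fixed finite set of simplices under a Lipschitz map. Simplices of dimension less than $m$ contribute sets of measure zero. On an $m$-simplex, the Jacobian of $p_J\tau\Phi_tf$ is almost everywhere at most $\Lambda^me^{-t}$ times the Jacobian of $f$, where $\Lambda$ is a Lipschitz constant of $p_J\tau$. This follows from \ref{flow}\,ii). By the area formula, the Lebesgue measure of $\Omega_J(t)$ tends to $0$ as $t\to\infty$.

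If $\theta$ is uniformly distributed in the cube $[0,1/(24\nu)]^\nu$, then $p_J(\theta)$ has a bounded density. There are finitely many sets $J$. So for $t$ large enough, we can choose $\theta$ in this cube with $p_J(\theta)\notin\Omega_J(t)$ for all $J$. Fix such $t$ and $\theta$, and for $y\in T_m$ put
$$x(y)=\Phi_tf(y)\in W,\qquad c(y)=\tau(x(y))-\theta\in\R^\nu.$$
By the choice of $\theta$, the vector $c(y)$ never has $m+1$ equal coordinates. Its largest coordinate is at least $1/(12\nu)-1/(24\nu)>0$. Let $c^*(y)$ be its $(m+1)$-st largest coordinate, and set
$$\mu_j(y)=\big(c_j(y)-\max(c^*(y),0)\big)_+.$$
The functions $\mu_j$ are continuous and $G$-invariant. At each point, at least one and at most $m$ of them are positive. Moreover $\mu_j(y)>0$ implies $\tau_j(x(y))>0$. Hence the formula
$$y\longmapsto\frac{\sum_j\mu_j(y)\,\sigma_j(x(y))}{\sum_j\mu_j(y)}$$
defines a $G$-map from $T_m$ to the $(m-1)$-skeleton of $\Delta(I)$. Locally it takes values in a finite subcomplex and has continuous barycentric coordinates, so it is continuous.

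This proves \ref{compress}, and with it all the results of Section 1.
\fin

\end{document}
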